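\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\vskip 4mm}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\pd}{{\rm pd}}
\newcommand{\ot}{\otimes}
\newcommand{\mm}{\mathfrak m}
\newcommand{\NN}{\mathfrak N}

\begin{document}
\title{Separable and symmetric separable equivalence\\ for smooth algebras. Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that two smooth commutative domains over a field are separably equivalent if and only if they have the same dimension. Such a domain is symmetrically separably equivalent to a polynomial algebra if and only if its canonical class is torsion. It follows that Kadison's two notions of separable equivalence are different, even for Dedekind domains. We determine all fields and dimensions for which they agree on smooth domains. We also show that they differ on Frobenius algebras, although they are known to agree on symmetric algebras.
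\end{abstract}

\section{Introduction}
Let $G$ be a finite group with Sylow $p$-subgroup $U$, and $k$ a field of characteristic $p$. Maschke's averaging argument shows that $kG$ is a bimodule summand of $kG\ot_{kU}kG$. This allows one to pass homological information back and forth between $kG$ and $kU$. Kadison \cite{K1} and Linckelmann \cite{L} turned this situation into an equivalence relation. Two rings $A$ and $B$ are {\it separably equivalent} if there are bimodules $P$ and $Q$, finitely generated and projective on each side, such that $A$ is a summand of $P\ot_BQ$ and $B$ is a summand of $Q\ot_AP$. The relation has been used to study Hochschild cohomology \cite{L}, representation dimension \cite{BE}, complexity and representation type \cite{Pe}.

For group algebras, induction and restriction are also adjoint to each other on both sides. A separable equivalence given by such a pair of functors is called {\it symmetric}, and this extra property is assumed in many applications, see for example \cite{Pe} and \cite{SZ}. The question is whether it can always be arranged:
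\begin{center}
{\it are separably equivalent rings always symmetrically separably equivalent?}
\end{center}
Kadison \cite[Section 5]{K2} compares the two relations. He shows that they agree on symmetric algebras, and connects the general case, which he leaves open, to the problem of Caenepeel and Kadison \cite{CK} whether biseparable bimodules are Frobenius. G\'omez-Torrecillas, Lobillo, Navarro and S\'anchez-Hern\'andez \cite{GLNS} have since found a biseparable extension that is not Frobenius. This does not decide our question, in which the bimodules may be replaced by other ones. In the positive direction, a stable equivalence of Morita type between finite dimensional algebras without separable direct factors can be given by adjoint functors; see Dugas and Mart\'{\i}nez-Villa \cite{DM}, and Pan \cite{Pa} for arbitrary fields. Pan also shows that the condition on direct factors is needed there. Direct factors cause a similar difficulty for our question (Section \ref{finite}), so the main case is that of indecomposable rings.

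In this paper, we show that the answer is negative for commutative domains. We first classify smooth domains up to separable equivalence: the dimension is the only invariant (Theorem \ref{main1}). A Noether normalization $k[x_1,\ldots,x_n]\to R$ is in general ramified, so the corresponding restriction of scalars functor is not separable. But a direct sum of functors can be separable when none of the summands is, and this happens here if we add up enough normalizations.

A symmetric separable equivalence, on the other hand, has to respect canonical modules. This leads to our second main result: a smooth domain is symmetrically separably equivalent to a polynomial algebra if and only if its canonical class is torsion (Theorem \ref{main2}).

In Section \ref{appl}, we deduce that the two relations agree on smooth domains of dimension $n$ over $k$ precisely when $n=0$, or $n=1$ and $k$ is algebraic over a finite field. Over $\mathbb C$, the separable equivalence class of $\mathbb C[x]$ breaks up into uncountably many symmetric classes. We end with finite dimensional examples.

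\section{Preliminary results}
We work over a field $k$. Algebras are nonzero, associative and unital, and $k$ acts centrally on all bimodules. The last condition is automatic if $k$ is a prime field, so our examples over prime fields are also examples in the setting of rings.

A {\it smooth algebra} is a commutative finitely generated algebra $R$ such that $R\ot_k\bar k$ is regular. It has {\it pure dimension} $n$ if all its maximal ideals have height $n$. Then $\Omega_{R/k}$ is projective of rank $n$, and the {\it canonical module} $\omega_R=\bigwedge^n\Omega_{R/k}$ is invertible. We call $\omega_R$ {\it torsion} if its class has finite order in $\Pic(R)$.

\subsection{Separable equivalence}
A bimodule is called {\it two-sided projective} if it is finitely generated and projective as a left module and as a right module. As in \cite{BE}, we say that $A$ {\it separably divides} $B$ if there are two-sided projective bimodules ${}_AP_B$ and ${}_BQ_A$ such that $A$ is a direct summand of the $A$-bimodule $P\ot_BQ$. If moreover $B$ is a direct summand of the $B$-bimodule $Q\ot_AP$, then $(P,Q)$ is a {\it separable equivalence}.

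Separable division is transitive (take tensor products of the bimodules), and it is preserved by extension of the base field. Two algebras that separably divide each other are separably equivalent (take direct sums).

A two-sided projective bimodule ${}_AP_B$ is {\it Frobenius} if
$$\Hom_A(P,A)\cong\Hom_B(P,B)$$
as $(B,A)$-bimodules. By \cite[Section 5]{K2}, $A$ and $B$ are symmetrically separably equivalent if and only if there is a separable equivalence $(P,Q)$ in which $P$ is Frobenius. We will always use this equivalence relation in this form.

\subsection{Sums of restriction functors}
Let $\varphi:\ S\to R$ be a morphism of commutative algebras. We write $R_\varphi$ and ${}_\varphi R$ for $R$ viewed as an $(R,S)$-bimodule and as an $(S,R)$-bimodule. Let
$$\mu:\ R\ot_\varphi R=R_\varphi\ot_S{}_\varphi R\to R$$
be the multiplication map.

By Rafael's Theorem \cite{R}, restriction of scalars along $\varphi$ is a separable functor if and only if the counit $R\ot_SM\to M$ has a natural section. We use the method of \cite{CIMZ}, in which one first describes all natural transformations in the required direction, and imposes the splitting condition afterwards. A natural transformation $M\to R\ot_SM$ on $R$-modules is determined by its value at $1\in M=R$, which can be any element of the $R$-module
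$$W(\varphi)=\{e\in R\ot_\varphi R~|~re=er~\hbox{for all}~r\in R\}.$$
It is a section of the counit if and only if $\mu(e)=1$. The ideal
$$\NN(\varphi)=\mu(W(\varphi))$$
of $R$ is the {\it Noether different} of $\varphi$. The next Lemma is classical \cite{AB}.

\begin{lemma}\label{different}
Assume that $R$ is a finitely generated $S$-module. If $\mm$ is a maximal ideal of $R$ such that $\Omega_{R/S}\ot_RR/\mm=0$, then $\NN(\varphi)\not\subset\mm$.
\end{lemma}

\begin{proof}
Consider the ideals $I=\ker\mu$ and $\mathfrak M=\mu^{-1}(\mm)$ of the commutative ring $R\ot_\varphi R$. The ideal $I$ is finitely generated and $I/I^2=\Omega_{R/S}$, so our assumption says that $I=\mathfrak MI$. By Nakayama's Lemma, there is an $e\in1+\mathfrak M$ with $eI=0$. Then $e\in W(\varphi)$ and $\mu(e)\in1+\mm$.
\end{proof}

\begin{proposition}\label{sum}
Let $\varphi_1,\ldots,\varphi_m:\ S\to R$ be injective morphisms of commutative algebras, each making $R$ into a finitely generated projective $S$-module. If $\sum_j\NN(\varphi_j)=R$, then
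$$P=\bigoplus_{j=1}^mR_{\varphi_j}\quad{\rm and}\quad Q=\bigoplus_{j=1}^m{}_{\varphi_j}R$$
form a separable equivalence between $R$ and $S$.
\end{proposition}

\begin{proof}
$P$ and $Q$ are two-sided projective, and $\bigoplus_jR\ot_{\varphi_j}R$ is a bimodule summand of $P\ot_SQ$. Choose $e_j\in W(\varphi_j)$ with $\sum_j\mu(e_j)=1$. The maps
$$R\to\bigoplus_jR\ot_{\varphi_j}R\to R,\qquad r\mapsto(re_j)_j,\qquad(u_j)_j\mapsto\sum_j\mu(u_j)$$
are $R$-bimodule maps, and their composition is the identity. Hence $R$ is a summand of $P\ot_SQ$.

One of the summands of $Q\ot_RP$ is $R$, with $S$ acting on both sides through $\varphi_1$. This projective $S$-module is faithful, so $R/\mathfrak nR\neq0$ for every maximal ideal $\mathfrak n$ of $S$. Therefore $1$ is part of a basis of the free $S_{\mathfrak n}$-module $R_{\mathfrak n}$. It follows that $R/\varphi_1(S)$ is projective, and $S$ is a summand of $R$.
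\end{proof}

\section{Separability Theorems for smooth algebras}
In this Section, we write $S=k[x_1,\ldots,x_n]$.

\subsection{The separable equivalence class of a polynomial algebra}
We will apply Proposition \ref{sum} to Noether normalizations. The sum of the Noether differents of all normalizations has been used before to produce annihilators of Ext groups, see Wang \cite{W} and Iyengar and Takahashi \cite{IT}. We need a normalization with prescribed differential at a given point. Statements of this type are well known; we give a proof that works over every field.

\begin{lemma}\label{noether}
Let $R$ be a commutative finitely generated algebra of dimension $n$, $\mm$ a maximal ideal, and $u_1,\ldots,u_n\in R$. There is an injective algebra map $\varphi:\ S\to R$ such that $R$ is a finitely generated $S$-module and $\varphi(x_i)-u_i\in\mm^2$ for all $i$.
\end{lemma}

\begin{proof}
By Noether normalization, $R$ is a finitely generated module over a subalgebra $k[z_1,\ldots,z_n]$. Since $R/\mm$ is finite dimensional, there are nonconstant monic polynomials $f_i$ with $w_i=f_i(z_i)\in\mm$. Then $R$ is generated as a $k[w_1,\ldots,w_n]$-module by finitely many elements $b_1,\ldots,b_r$. Write
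$$u_ib_s=\sum_tg_{ist}(w_1,\ldots,w_n)b_t.$$
Take an integer $N\geq2$ larger than the total degrees of all the polynomials $g_{ist}$, and put
$$y_i=u_i+w_i^N.$$

Let $M$ be the $k[y_1,\ldots,y_n]$-submodule of $R$ generated by the finitely many elements $w_1^{\alpha_1}\cdots w_n^{\alpha_n}b_s$ with all $\alpha_i<N$. We show that $vb_s\in M$ for every monomial $v$ in the $w_i$, by induction on the degree of $v$. If $vb_s$ is not one of the listed generators, then $v=w_i^Nv'$ for some $i$, and
$$vb_s=y_iv'b_s-\sum_tv'g_{ist}(w_1,\ldots,w_n)b_t.$$
All monomials in the $w_i$ on the right hand side have smaller degree than $v$, so $vb_s\in M$.

Thus $M=R$. Since $\dim R=n$, the $y_i$ are algebraically independent, and we can take $\varphi(x_i)=y_i$.
\end{proof}

\begin{theorem}\label{main1}
For a commutative finitely generated algebra $R$, the following statements are equivalent:\\
1) $R$ is smooth of pure dimension $n$;\\
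2) $R$ is separably equivalent to $k[x_1,\ldots,x_n]$;\\
3) $R$ separably divides $k[x_1,\ldots,x_n]$.
\end{theorem}

\begin{proof}
$1)\Rightarrow2)$. Let $\mm$ be a maximal ideal of $R$. The vector space $\Omega_{R/k}/\mm\Omega_{R/k}$ has dimension $n$ over $R/\mm$, so it has a basis of the form $du_1,\ldots,du_n$. Let $\varphi_\mm$ be the map given by Lemma \ref{noether}. Since $d(\mm^2)\subset\mm\Omega_{R/k}$, the elements $d\varphi_\mm(x_i)$ give the same basis. Hence $\Omega_{R/S}\ot_RR/\mm=0$, and Lemma \ref{different} shows that $\NN(\varphi_\mm)\not\subset\mm$.

Next we check that $R$ is projective over $S$ via $\varphi_\mm$. Take any maximal ideal $\mm'$ of $R$, and let $\mathfrak n$ be the maximal ideal of $S$ below it. The local rings $S_{\mathfrak n}$ and $R_{\mm'}$ are regular of dimension $n$, and $R_{\mm'}/\mathfrak nR_{\mm'}$ has dimension $0$. Therefore $R_{\mm'}$ is flat over $S_{\mathfrak n}$, by \cite[Theorem 23.1]{M}. So $R$ is flat and finitely generated over $S$, hence projective.

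No maximal ideal contains all the ideals $\NN(\varphi_\mm)$. Thus finitely many of them have sum $R$, and Proposition \ref{sum} applies.

$2)\Rightarrow3)$ is trivial.

$3)\Rightarrow1)$. After extending scalars, we can assume that $k$ is algebraically closed. Let $P$ and $Q$ be two-sided projective, with $R$ a summand of $P\ot_SQ$. For a maximal ideal $\mm$ of $R$, put $M=R/\mm$ and $M'=Q\ot_RM$. Then $M$ is a summand of $P\ot_SM'$. The functors $P\ot_S\bullet$ and $Q\ot_R\bullet$ are exact and preserve projectives, so
$$\pd_RM\leq\pd_R(P\ot_SM')\leq\pd_SM'\leq\pd_RM.$$
The $S$-module $M'$ is nonzero. It is finite dimensional, because $Q$ is finitely generated over $R$. By the Auslander-Buchsbaum formula, $\pd_SM'=n$. Hence $\pd_R(R/\mm)=n$, and $R_\mm$ is regular of dimension $n$ by Serre's Theorem \cite[Theorem 19.2]{M}.
\end{proof}

\begin{corollary}\label{dimension}
Two smooth domains are separably equivalent if and only if they have the same dimension.
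\end{corollary}

\begin{example}\rm
Assume that ${\rm char}(k)\neq2$, and take $R=k[t,t^{-1}]$. Define $\varphi_\pm:\ k[x]\to R$ by $\varphi_\pm(x)=t\pm t^{-1}$. Both maps are ramified. The elements
$$e_\pm=t\ot1+1\ot t-\varphi_\pm(x)\ot1$$
lie in $W(\varphi_\pm)$, and $\mu(e_+)+\mu(e_-)=2t$ is invertible. So these two maps already give a separable equivalence between $k[t,t^{-1}]$ and $k[x]$.
\end{example}

\subsection{Frobenius bimodules and the canonical module}
Let $R$ and $T$ be smooth algebras of pure dimension $n$. We identify $(R,T)$-bimodules and $(T,R)$-bimodules with modules over $E=R\ot_kT$.

We need one fact from Grothendieck duality. If $R\to Z$ and $T\to Z$ are module-finite morphisms of commutative $k$-algebras, then
\begin{equation}\label{duality}
\Hom_R(Z,\omega_R)\cong\Hom_T(Z,\omega_T)
\end{equation}
as $Z$-modules. Indeed, both sides are $H^{-n}(\pi^!k)$, where $\pi:\ {\rm Spec}(Z)\to{\rm Spec}(k)$ is the structure morphism; see \cite[III.8.7]{H}.

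\begin{proposition}\label{frob}
A two-sided projective $(R,T)$-bimodule $P$ is Frobenius if and only if
$$\omega_R\ot_RP\cong P\ot_T\omega_T$$
as bimodules.
\end{proposition}

\begin{proof}
We can assume that $P\neq0$. The algebra $Z=E/{\rm Ann}_E(P)$ embeds in $\End_R(P)$ and in $\End_T(P)$, so it is module-finite over $R$ and over $T$. Write $D=\Hom_R(\bullet,\omega_R)$. Applying $\Hom_Z(P,\bullet)$ to (\ref{duality}), we obtain an $E$-linear isomorphism $D(P)\cong\Hom_T(P,\omega_T)$. Consequently
$$\Hom_R(P,R)\cong\omega_R^{-1}\ot_RD(P)\quad{\rm and}\quad\Hom_T(P,T)\cong D(P)\ot_T\omega_T^{-1}.$$

Let $L$ be the invertible $E$-module $\omega_R\ot_k\omega_T^{-1}$. We see that $P$ is Frobenius if and only if $D(P)$ is isomorphic to
$$L^{-1}\ot_ED(P)\cong\Hom_E(L,D(P))\cong D(L\ot_EP).$$
Now $L\ot_EP$ is a summand of a finite direct sum of copies of $P$, so it is finitely generated and projective over $R$. On $E$-modules with this property, $D$ is a duality. Hence $P$ is Frobenius if and only if $L\ot_EP\cong P$, which is the stated condition.
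\end{proof}

\begin{theorem}\label{main2}
For a smooth domain $R$ of dimension $n$, the following statements are equivalent:\\
1) $R$ is symmetrically separably equivalent to $S=k[x_1,\ldots,x_n]$;\\
2) there exists a nonzero Frobenius $(R,S)$-bimodule;\\
3) $\omega_R$ is torsion.
\end{theorem}

\begin{proof}
Since $\omega_S\cong S$, Proposition \ref{frob} says that a two-sided projective $(R,S)$-bimodule $P$ is Frobenius if and only if $\omega_R\ot_RP\cong P$.

$1)\Rightarrow2)$ is clear.

$2)\Rightarrow3)$. A nonzero Frobenius bimodule $P$ is projective over $R$ of some rank $r>0$. Taking $r$-th exterior powers over $R$, we find
$$\omega_R^{\ot r}\ot_R{\textstyle\bigwedge^r}P\cong{\textstyle\bigwedge^r}P.$$
As $\bigwedge^rP$ is invertible, $\omega_R^{\ot r}\cong R$.

$3)\Rightarrow1)$. Let $\omega_R^{\ot N}\cong R$, with $N\geq1$. By Theorem \ref{main1}, there is a separable equivalence $(P,Q)$ between $R$ and $S$. Put
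$$P'=\bigoplus_{i=0}^{N-1}\omega_R^{\ot i}\ot_RP.$$
This bimodule is a summand of a finite direct sum of copies of $P$, so it is two-sided projective. It satisfies $\omega_R\ot_RP'\cong P'$, so it is Frobenius. Finally $P$ is a summand of $P'$, so $(P',Q)$ is a separable equivalence.
\end{proof}

\section{Applications and examples}\label{appl}
\subsection{Comparing the two relations}
In view of Theorems \ref{main1} and \ref{main2}, we have to find out when there are smooth domains whose canonical module is not torsion.

\begin{example}\label{surface}\rm
Let $k$ be any field, and $\Gamma\subset\mathbb P^1\times\mathbb P^1$ the graph of $(s:t)\mapsto(s^2:t^2)$. This is a prime divisor of bidegree $(2,1)$. It is ample, so its complement is the spectrum of a smooth domain $R$ of dimension $2$. We have
$$\Pic(R)=\mathbb Z^2/\mathbb Z(2,1),$$
and the class $(-2,-2)$ of $\omega_R$ has infinite order in this group. Thus $R$ is separably equivalent to $k[x_1,x_2]$, but there is no nonzero Frobenius bimodule between these algebras.

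For $n>2$, the canonical module of $R[x_3,\ldots,x_n]$ is not torsion either, since it restricts to $\omega_R$ when we set the variables equal to zero.
\end{example}

For examples of dimension one, let $C$ be a smooth projective geometrically integral curve of genus $2$. Let $J$ be its Jacobian and $\iota$ its hyperelliptic involution. For $c\in C(k)$, the coordinate ring $R(C,c)$ of $C\setminus\{c\}$ is a smooth Dedekind domain, and
$$\Pic(R(C,c))=\Pic(C)/\mathbb Z[c]\cong\Pic^0(C)\subset J(k).$$
Since $c+\iota c$ is a canonical divisor, the canonical module of $R(C,c)$ corresponds to
$$\kappa(c)=[\iota c-c].$$
The morphism $\kappa:\ C\to J$ vanishes exactly at the fixed points of $\iota$. So it is not constant, and its fibres are finite.

\begin{lemma}\label{curves}
If $k$ is not algebraic over a finite field, then there is a pair $(C,c)$ over $k$ such that $\kappa(c)$ has infinite order.
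\end{lemma}

\begin{proof}
The field $k$ contains $\mathbb Q$ or a rational function field $\mathbb F_p(t)$, and it suffices to treat these fields.

Over $\mathbb Q$, take the curve
$$y^2=x^5-x+9,\qquad c=(0,3).$$
It has good reduction at $3$, since $x^5-x$ is separable over $\mathbb F_3$. The points $c$ and $\iota c=(0,-3)$ are distinct and have the same reduction. Hence $\kappa(c)$ is a nonzero element of the kernel of $J(\mathbb Q)\to J(\mathbb F_3)$. At an odd prime of good reduction, the reduction map is injective on the torsion subgroup of $J(\mathbb Q)$, see \cite[Appendix]{Ka}. So $\kappa(c)$ has infinite order.

Over $\mathbb F_p(t)$ with $p$ odd, choose a squarefree $f\in\mathbb F_p[x]$ of degree $5$. Take the curve $f(t)y^2=f(x)$ and the point $c=(t,1)$. If $p=2$, take $y^2+y=x^5+t^5$ and $c=(t,0)$.

Over an algebraic closure, a change of the variable $y$ turns these curves into $y^2=f(x)$ and $y^2+y=x^5$, which are defined over $\mathbb F_p$. The torsion points of their Jacobians are algebraic over $\mathbb F_p$. The same then holds for the preimages of these points under $\kappa$, because $\kappa$ is defined over $\mathbb F_p$ and has finite fibres. But the first coordinate of $c$ is transcendental, so $\kappa(c)$ has infinite order.
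\end{proof}

We can now answer the question from the introduction.

\begin{theorem}\label{answer}
For a field $k$ and an integer $n\geq0$, the following statements are equivalent:\\
1) separable equivalence and symmetric separable equivalence coincide on smooth domains of dimension $n$ over $k$;\\
2) $n=0$, or $n=1$ and $k$ is algebraic over a finite field.\\
In particular, there is a Dedekind domain that is separably equivalent to the ring $\mathbb Q[x]$, but not symmetrically separably equivalent to it.
\end{theorem}

\begin{proof}
By Theorems \ref{main1} and \ref{main2}, statement 1) holds if and only if $\omega_R$ is torsion for every smooth domain $R$ of dimension $n$. If 2) fails, then Example \ref{surface} and Lemma \ref{curves} show that this is not the case.

If $n=0$, then $\omega_R=R$. Now let $n=1$, with $k$ algebraic over a finite field. Then $R=R_0\ot_{k_0}k$, for some finite subfield $k_0$ and some smooth domain $R_0$ of dimension one over $k_0$. The class group of such a domain $R_0$ is finite, and $\omega_R=\omega_{R_0}\ot_{k_0}k$. So $\omega_R$ is torsion.
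\end{proof}

\subsection{Complex curves}
All the algebras $R(C,c)$ over $\mathbb C$ are separably equivalent to $\mathbb C[x]$. A symmetric separable equivalence retains information about the Jacobian.

\begin{proposition}\label{jac}
Let $R=R(C,c)$ and $T=R(C',c')$ over $\mathbb C$, with Jacobians $J$ and $J'$. If $\omega_R$ is not torsion and $\Hom(J',J)=0$, then every Frobenius $(R,T)$-bimodule is zero.
\end{proposition}

\begin{proof}
Suppose that $P\neq0$ is Frobenius. Let $\mathfrak q$ be an associated prime of $P$ over $E=R\ot_{\mathbb C}T$. Then $E/\mathfrak q$ embeds in $P$, so it is finitely generated and torsion free over $R$ and over $T$. Its normalization $Z$ is therefore a Dedekind domain, and a finite extension of both $R$ and $T$.

Since $P_{\mathfrak q}\neq0$, the quotient $V$ of $Z\ot_EP$ by its torsion submodule is a projective $Z$-module of rank $r>0$. Proposition \ref{frob} gives $\omega_R\ot_RV\cong V\ot_T\omega_T$. Taking determinants, we find
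\begin{equation}\label{det}
Z\ot_R\omega_R^{\ot r}\cong Z\ot_T\omega_T^{\ot r}.
\end{equation}

Let $Y$ be the smooth projective model of ${\rm Spec}(Z)$, with the induced maps $f:\ Y\to C$ and $g:\ Y\to C'$. As $Z$ is finite over $R$, the complement of ${\rm Spec}(Z)$ in $Y$ is $f^{-1}(c)$. By (\ref{det}), the class $r(f^*\kappa(c)-g^*\kappa(c'))$ is represented by a divisor of degree zero supported on $f^{-1}(c)$. Such a divisor is killed by $f_*$, so
$$r\deg(f)\,\kappa(c)=r\,f_*g^*\kappa(c').$$
The right hand side is zero, because $f_*g^*\in\Hom(J',J)$. Hence $\omega_R$ is torsion, a contradiction.
\end{proof}

\begin{corollary}
The separable equivalence class of $\mathbb C[x]$ contains uncountably many Dedekind domains, no two of which are symmetrically separably equivalent as $\mathbb C$-algebras.
\end{corollary}

\begin{proof}
A very general curve of genus $2$ has a simple Jacobian. An isogeny class contains only countably many principally polarized abelian surfaces. By Torelli's Theorem, there are therefore uncountably many curves of genus $2$ with simple and pairwise nonisogenous Jacobians.

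On each of them we can choose a point $c$ with $\kappa(c)$ of infinite order, because the torsion subgroup of $J(\mathbb C)$ is countable and $\kappa$ has finite fibres. Now apply Theorem \ref{main1} and Proposition \ref{jac}.
\end{proof}

\subsection{The finite dimensional case}\label{finite}
If $A_0$ separably divides $B$, then $A_0\times B$ and $B$ separably divide each other, so they are separably equivalent. Suppose that some separable equivalence $(P,Q)$ between them has $P$ Frobenius, and put $e=(1,0)$. Then $P_0=eP$ is a Frobenius $(A_0,B)$-bimodule, and $A_0$ is a summand of $P_0\ot_BQe$.

This is impossible, for instance, if $A_0=k$ and $B=k[x,y]/(x,y)^2$, since $P_0$ would be a nonzero projective and injective $B$-module. Compare the discussion of separable direct factors in \cite[Section 9]{Pa}. The next example has no separable factors. It shows that Kadison's result for symmetric algebras \cite[Corollary 5.5]{K2} does not extend to Frobenius algebras, even if one of the two algebras is symmetric. We write $M^*=\Hom_k(M,k)$.

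\begin{proposition}
Let $q\in k^\times$ have infinite order, and put
$$A_0=k\langle x,y\rangle/(x^2,y^2,xy-qyx).$$
Let $B=A_0\ltimes A_0^*$ be the trivial extension of $A_0$. The Frobenius algebra $A_0\times B$ and the symmetric algebra $B$ are separably equivalent, but not symmetrically separably equivalent.
\end{proposition}

\begin{proof}
$A_0$ is a local Frobenius algebra, with Nakayama automorphism given by $\nu(x)=qx$ and $\nu(y)=q^{-1}y$. Hence $B=A_0\oplus A_0^*$ is free over $A_0$ on each side, and has $A_0$ as a bimodule summand. So $A_0$ separably divides $B$.

Suppose that we have $P_0$ and $Q$ as above. Since $B$ is symmetric,
$$\Hom_{A_0}(P_0,A_0)\cong\Hom_B(P_0,B)\cong P_0^*\cong\Hom_{A_0}(P_0,A_0^*).$$
The bimodule $A_0^*$ is obtained from $A_0$ by twisting one action by $\nu$. It follows that twisting the right $A_0$-action by $\nu$ does not change the isomorphism class of $P_0^*$. Dualizing, we get ${}_\nu P_0\cong P_0$. Therefore each twisted bimodule ${}_{\nu^i}A_0$, $i\in\mathbb Z$, is a summand of the finite dimensional bimodule $P_0\ot_BQe$.

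These twisted bimodules are indecomposable, since $A_0$ is local. Inner automorphisms act trivially on ${\rm rad}(A_0)/{\rm rad}(A_0)^2$, so $\nu^i$ is not inner for $i\neq0$. Hence the ${}_{\nu^i}A_0$ are pairwise nonisomorphic, which contradicts the Krull-Schmidt Theorem.
\end{proof}

Both finite dimensional examples involve a decomposable algebra. We do not know whether the two relations agree on indecomposable finite dimensional algebras.

\end{document}
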